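\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,stmaryrd,cmll}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cut}[2]{\langle #1\mid #2\rangle}
\newcommand{\der}[2]{#1\langle #2\rangle}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\tr}[1]{\ulcorner #1\urcorner}
\newcommand{\rd}[1]{\lVert #1\rVert}
\newcommand{\tru}{\mathsf{tt}}
\newcommand{\fls}{\mathsf{ff}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ite}[3]{\mathsf{if}\ #1\ \mathsf{then}\ #2\ \mathsf{else}\ #3}

\begin{document}

\title[Separation is undecidable for cut-free proof nets]
{Separation and solvability are undecidable for cut-free proof nets}
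\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study what can be observed of an untyped proof net of multiplicative
exponential linear logic (MELL) by cutting it against other nets. Taylor
expansion tells any two cut-free nets apart, and in the $\lambda$-calculus
Böhm's theorem shows that ordinary contexts do as well, up to $\eta$. We prove
that linear logic has no effective counterpart of that theorem: on
\emph{cut-free} nets, solvability, separability and observational equivalence
are all undecidable. More generally, no consistent theory that equates the
unsolvable nets is recursively enumerable, even on cut-free nets.

We derive this from a positive result: finitary PCF has a fully abstract
translation into cut-free nets, so that Loader's theorem applies. The
difficulty is to show that an arbitrary context, which is untyped and classical
and may use the mix rule, behaves as a PCF term. We use clashes to let a net
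check that an unknown net is a boolean, and the acyclicity of switching graphs
to order the calls made by a context. We conclude by an induction on the
elements of its Taylor expansion.

As an application, meaningfulness and contextual equivalence are undecidable
for the normal terms of the bang calculus.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context: Taylor expansion and observation}

Quantitative semantics \cite{Gir88} interprets proofs and programs as power
series. The Taylor expansion of Ehrhard and Regnier \cite{ER08} carries this
idea over to syntax: a proof net of multiplicative exponential linear logic
(MELL) \cite{Gir87} is approximated by the resource nets obtained by replacing
each box with finitely many copies of its contents. For untyped nets, this
approximation is known to be compatible with the dynamics, and faithful.
Chouquet and Vaux Auclair \cite{CV21} proved that cuts can be eliminated in
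parallel in the expansion of any acyclic net, all coefficients remaining
finite. De Carvalho \cite{dC18} proved that a net is determined by its
expansion, so that the relational model distinguishes all cut-free nets.

In the $\lambda$-calculus, the corresponding facts are one half of a larger
picture. Normalizing the Taylor expansion of a term gives the expansion of its
Böhm tree \cite{ER06}, and Böhm trees describe what contexts can observe.
A term is solvable iff it has a head normal form \cite{Wad76}. Two normal
forms can be sent to distinct booleans by a context iff they are not
$\eta$-equivalent \cite{Boh68}. Observational equivalence is the equality of
Böhm trees up to possibly infinite $\eta$-expansion \cite{Hyl76,Wad76}.
On normal forms, each of these properties is thus decided by inspection.

\subsection{Motivation: testing nets against nets}

It is natural to ask for the other half of the picture in linear logic:
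how much of the Taylor expansion of a net can be observed by other nets?
Separation has been studied for the nets that translate $\lambda$-terms
\cite{MP94}, for multiplicative nets \cite{Mat07,Pag07}, and for differential
interaction nets, where it holds \cite{MP07}. For MELL, a literal Böhm theorem
is not to be expected: coherence spaces identify some distinct cut-free typed
nets \cite{TdF03}, and no typed context can separate those. The problem is
rather to \emph{characterize} the nets that can be separated, as
$\eta$-conversion does for $\lambda$-terms.

The same problem arises in the bang calculus \cite{EG16,GM19}, an untyped
language extracted from linear logic, which contains both call-by-name and
call-by-value. There, solvability is called meaningfulness. It has been
characterized by a combination of typability and inhabitation \cite{KAG24},
following the case of pattern calculi \cite{BKR21}, and a theory of
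approximation trees and of their Taylor expansion is available \cite{CCK26}.
To our knowledge, it was not known in either setting whether the observable
behaviour of a normal form can be read from it by an algorithm.

We show that it cannot. We construct a computable family of pairs of cut-free
nets such that, in each pair, either the two nets are separable or both are
unsolvable, and it is undecidable which case holds
(Theorem~\ref{thm:main}). Observational equivalence of cut-free nets therefore
has no recursive axiomatization, and it is not characterized by any effective
comparison of trees or of approximants. The same holds in the bang calculus
(Theorem~\ref{thm:bang}). No infinite behaviour of the nets is involved here,
in contrast with the recent undecidability of Böhm tree equality for recursion
schemes \cite{XS26}: our nets are already normal.

\subsection{Our approach: clashes as a typing discipline}

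Loader \cite{Loa01} proved that observational equivalence is undecidable in
finitary PCF, the simply typed $\lambda$-calculus with booleans, a conditional
and an undefined value. This is our source of undecidability. What we prove is
that finitary PCF has a fully abstract translation into cut-free nets
(Theorem~\ref{thm:contexts}).

The usual translation, with Church booleans, gives no control on contexts.
Where a boolean is expected, an untyped context may supply anything, and it can
use this freedom to inspect the code of a function: this is how Böhm's theorem
is proved. In the $\lambda$-calculus, a term has no defence against it.
A net does have one, because a cut between connectives that are not dual is a
\emph{clash}, which never reduces. Nets cannot branch on the shape of a value,
but they can require a shape. Suppose that a closed net $P$ satisfies
\[
P\ \one\ \one\to^*\one
\qquad\text{and}\qquad
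P\ (\one\otimes\one)\ (\one\otimes\one)\to^*\one\otimes\one .
\]
Then $P$ can neither have inspected its arguments nor have built its result,
and we will see that it must be a projection. Our translation runs these two
checks before each conditional.

It remains to show that contexts have no other way to exceed PCF. This is not
obvious, since nets have neither types, nor a distinction between inputs and
outputs, nor a head variable, and since the mix rule lets them issue several
calls in parallel. We show that, among the pending calls of a context that is
to converge, there is one whose arguments do not depend on the result of any
call: otherwise we would find a switching cycle. This turns the context into a
decision tree. To show that the tree converges whenever the context does, we
reason on an element of the Taylor expansion that witnesses convergence.

Several ingredients have antecedents. The extraction of decision trees is in
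the tradition of Milner's context lemma \cite{Mil77} and of definability proofs
for PCF \cite{HO00}. The use of experiments to bound cut elimination is due to
de Carvalho, Pagani and Tortora de Falco \cite{dCPT11}. That an untyped language
should compute exactly the PCF functionals is the subject of the Longley--Phoa
conjecture on the pure $\lambda$-calculus \cite{Lon95}; Marz, Rohr and Streicher
\cite{MRS99} proved a variant of it for a calculus with primitive arithmetic.
Nets have no primitive conditional, and we use clashes instead.

\subsection{Outline}

Section~\ref{sec:def} introduces nets, their experiments, and finitary PCF.
In Section~\ref{sec:snf} we study nets without cuts at depth~$0$, and obtain
the two key lemmas, on ready calls and on booleans. We translate PCF terms into
nets in Section~\ref{sec:compile}, and nets into PCF terms in
Section~\ref{sec:decompile}. Full abstraction and undecidability follow in
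Section~\ref{sec:main}. We treat the bang calculus in Section~\ref{sec:bang},
and discuss the limits of our results in Section~\ref{sec:conclusion}.

\section{Definitions}\label{sec:def}

\subsection{Nets}

We use a term syntax close to that of \cite{Ehr16,CV21}, except that the
premises of a $\wn$-link refer to it by a name, in the spirit of
\cite{Acc23,DM24}. This spares us the handling of auxiliary ports.

We fix an infinite set of \emph{variables} $x,y,\dots$, with a fixpoint-free
involution $x\mapsto\bar x$, and an infinite set of \emph{names}
$u,v,w,z,\dots$. \emph{Trees}, \emph{actions} and \emph{raw nets} are given by:
\begin{gather*}
t::= x\mid\one\mid\bot\mid t\otimes t\mid t\parr t\mid\wn u\mid\oc P
\qquad
a::=\cut tt\mid\der ut
\qquad
P::=(a_1,\dots,a_n;t).
\end{gather*}
An action is a \emph{cut} or a \emph{dereliction}, the tree $\oc P$ is a
\emph{box}, and $t$ is the \emph{conclusion} of $(\cA;t)$. The order of actions,
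and that of the two sides of a cut, are irrelevant.

The \emph{surface trees} of $P$ are the occurrences of subtrees in its actions
and its conclusion, a box counting as a leaf. We require that the surface
variables are pairwise distinct and closed under the involution, and that the
surface trees $\wn u$ carry distinct names. Such a tree binds $u$ in the whole
of $P$, boxes included. We work up to the renaming of variables and of bound
names, and say that $P$ is \emph{closed} if it has no free name.

The \emph{premises} of a surface tree $t\otimes t'$ or $t\parr t'$ are $t$ and
$t'$. The premises of a surface tree $\wn u$ are the trees $t$ such that
$\der ut$ is an action of $P$, and the surface boxes in which $u$ is free.
A \emph{switching graph} of $P$ has the surface trees as vertices, and has:
\begin{itemize}
\item an edge between $x$ and $\bar x$, and an edge between the sides of each cut;
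\item an edge from each $\otimes$-tree to each of its premises;
\item an edge from each $\parr$-tree, and from each tree $\wn u$ having some
premise, to one chosen premise.
\end{itemize}
We say $P$ is a \emph{net} if its switching graphs are acyclic and,
inductively, its surface boxes contain nets. It is \emph{cut-free} if it has no
cut at any depth.

\begin{rem}
These are the usual untyped MELL nets with generalized $\wn$-links
\cite{Reg92}, subject to acyclicity. The tree $\wn u$ is the link that collects
all the derelictions on $u$, through as many auxiliary ports as necessary.
A free name stands for an additional $\wn$-conclusion, and a net with several
conclusions is represented by their $\parr$. We do not need the jumps of
\cite{CV21}.
\end{rem}

If $P=(\cA;t)$ and $Q$ are nets, we define the nets
\[
u=(\der ux;\bar x),\qquad
\lambda u.P=(\cA;\wn u\parr t),\qquad
P\,Q=(\cA,\cut t{\oc Q\otimes x};\bar x).
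\]
We also write $[Q_1,\dots,Q_k;r]$ for the tree
$\oc Q_1\otimes(\cdots\otimes(\oc Q_k\otimes r))$, which is $r$ when $k=0$.

\subsection{Cut elimination and observation}

If $Q=(\cB;s)$, the \emph{substitution} $P\{Q/u\}$ replaces each dereliction
$\der ut$ on the free name $u$, at any depth, with the actions
$\cB,\cut ts$ of a fresh copy of $Q$. The \emph{surface steps} are:
\begin{align*}
(\cut xs,\cA;t)&\to(\cA;t)[s/\bar x]
&(\cut{r\otimes r'}{s\parr s'},\cA;t)&\to(\cut rs,\cut{r'}{s'},\cA;t)\\
(\cut\one\bot,\cA;t)&\to(\cA;t)
&(\cut{\wn u}{\oc Q},\cA;t)&\to(\cA;t)\{Q/u\}.
\end{align*}
By acyclicity, $\bar x$ does not occur in $s$ in the first rule, and $u$ is not
free in $Q$ in the last one. Any other cut is a \emph{clash}. We write $\to$ for
the closure of these rules under boxes. It is standard that the reducts of a net
are nets \cite{Reg92}. A net is \emph{surface normal} if none of its actions is
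a cut.

We let $b,c$ range over $\{\tru,\fls\}$, and we define two \emph{answers}:
\[
\theta_\tru=\one,\qquad\theta_\fls=\one\otimes\one,\qquad T_b=(\,;\theta_b).
\]
We write $P\Downarrow b$ if $P\to^*T_b$. A \emph{context} is a net $C$ with at
most one free name $u$, and we write $C[P]=C\{P/u\}$.

\begin{defi}
Let $P=(\cA;t)$ and $Q$ be closed nets.
\begin{itemize}
\item $P$ is \emph{solvable} if $(\cA,\cB,\cut ts;\one)\Downarrow\tru$ for some
closed net $(\cB;s)$.
\item $P$ and $Q$ are \emph{separable} if $C[P]\Downarrow\tru$ and
$C[Q]\Downarrow\fls$ for some context $C$.
\item $P\lesssim Q$ if $C[P]\Downarrow b$ implies $C[Q]\Downarrow b$, for all $C$
and $b$. The induced equivalence $\simeq$ is \emph{observational equivalence}.
\end{itemize}
A \emph{theory} is an equivalence on closed nets that contains $\to$ and is
preserved by contexts. It is \emph{consistent} if it does not relate $T_\tru$
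with $T_\fls$, and \emph{sensible} if it relates any two unsolvable nets.
\end{defi}

\subsection{Experiments}

The set $D$ of \emph{points} is generated by
\[
\alpha::=\one\mid\bot\mid\alpha\otimes\alpha\mid\alpha\parr\alpha\mid\oc\mu\mid\wn\mu,
\]
where $\mu$ ranges over finite multisets of points. The \emph{head} of a point
is its root constructor, and its \emph{size} is its number of constructors.
The dual $\alpha^\bot$ exchanges $\one$ with $\bot$, $\otimes$ with $\parr$, and
$\oc$ with $\wn$, everywhere in $\alpha$. We regard $\theta_b$ and
$\theta_b^\bot$ both as trees and as points.

An \emph{experiment} $e$ of a net $P$ gives a point $e(t)$, its \emph{label}, to
each surface tree $t$. To each surface box $\oc Q$ it also gives a finite family
of experiments of $Q$, its \emph{copies}. We write $\Delta_e(u)$ for the multiset
of the labels of all the trees $t$ in derelictions $\der ut$, at the surface and
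hereditarily in the copies. We require that:
\begin{itemize}
\item dual variables have dual labels, and so do the two sides of a cut;
\item $e$ commutes with $\one$, $\bot$, $\otimes$ and $\parr$;
\item $e(\wn u)=\wn\Delta_e(u)$, and $e(\oc Q)=\oc\mu$, where $\mu$ collects the
labels of the conclusion of $Q$ in its copies.
\end{itemize}
Thus an experiment is an element of the Taylor expansion of $P$, together with a
labelling of its wires. Its \emph{size} is the total number of labelled trees,
copies included. Its \emph{result} is $(\Delta,\alpha)$, where $\Delta$ is the
restriction of $\Delta_e$ to free names and $\alpha$ is the label of the
conclusion.

An \emph{environment} $\rho$ maps names to subsets of $D$. An experiment, or its
result, is \emph{valid} for $\rho$ if $\gamma^\bot\in\rho(u)$ whenever
$\gamma\in\Delta(u)$. We write $\sem P\rho$ for the set of those $\alpha$ such
that $P$ has a valid result $(\Delta,\alpha)$, and we omit $\rho$ if $P$ is
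closed. This is the relational semantics, and the next lemma is standard
\cite{dCPT11}.

\begin{lem}\label{lem:inv}
\begin{enumerate}
\item $\sem{P\{Q/u\}}\rho=\sem P\rho[u\mapsto\sem Q\rho]$.
\item If $P\to P'$ then $P$ and $P'$ have the same results. Each experiment of
$P$ yields one of $P'$ with the same result and no greater size, and the size
decreases strictly for a surface step.
\item If $P$ has an experiment, then surface steps lead from $P$ to a surface
normal net.
\end{enumerate}
\end{lem}
\begin{proof}
An experiment of $P\{Q/u\}$ amounts to an experiment of $P$ together with, for
each element $\gamma$ of $\Delta(u)$, an experiment of $Q$ with conclusion
$\gamma^\bot$. This gives (1). It also gives (2) for the exponential step, as the
condition on the cut $\cut{\wn u}{\oc Q}$ is that the copies of the box form such
a family. The other steps do not affect the remaining labels. Each surface step
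deletes two labelled trees. For (3), apply (2), and note that a net with an
experiment has no clash at its surface.
\end{proof}

For $X,Y\subseteq D$, we set
\[
X\cdot Y=\{\beta\mid \wn\mu\parr\beta\in X\text{ for some $\mu$ such that }
\gamma^\bot\in Y\text{ for all }\gamma\in\mu\}.
\]
This operation is monotone, and we write $X\cdot\vec Y$ for
$(\cdots(X\cdot Y_1)\cdots)\cdot Y_k$. By the definitions,
\[
\sem u\rho=\rho(u),\qquad
\sem{P\,Q}\rho=\sem P\rho\cdot\sem Q\rho,\qquad
\sem{\lambda u.P}\rho\cdot Y=\sem P\rho[u\mapsto Y].
\]
A point \emph{has arity $k$} if it has the form
$\wn\mu_1\parr(\cdots\parr(\wn\mu_k\parr\beta))$, and a set has arity $k$ if all
its points do.

A set of points is \emph{exact} if it is $\sem P$ for a closed net $P$, and
\emph{uniform} if it is included in an exact set. Both classes are closed under
application. By Lemma~\ref{lem:inv}(1), $\sem P\rho$ is exact (resp.\ uniform) if
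all the values of $\rho$ are.

\begin{rem}
A point is nothing but a resource net made of a single tree without axioms.
If resource nets were allowed as tests, every cut-free net would thus be
solvable, and tests would detect each point of $\sem P$. Our results measure the
effect of requiring tests to be MELL nets.
\end{rem}

\subsection{Finitary PCF}

Types are generated from $o$ by $\to$, and the \emph{arity} of
$\sigma_1\to\dots\to\sigma_k\to o$ is $k$. Terms are simply typed
$\lambda$-terms, with constants $\tru,\fls,\Omega:o$ and a conditional at type
$o$. We use names as term variables.

Let $E_o=\{\Omega,\tru,\fls\}$, with $\Omega$ below the two incomparable
booleans, and let $E_{\sigma\to\tau}$ be the set of monotone maps, ordered
pointwise. Each $E_\sigma$ is finite. We write $\sem M\eta$ for the usual
denotation of $M$, and call \emph{definable} the denotations of terms.
For closed terms of type $\sigma$, we write $M\lesssim N$ if
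$\sem{G\,M}\le\sem{G\,N}$ for all closed $G:\sigma\to o$. A closed term $M$ is
\emph{satisfiable} if $\sem{M\,N_1\cdots N_k}\ne\Omega$ for some closed terms
$N_j$, where $k$ is the arity of its type.

\begin{thm}[Loader \cite{Loa01}]\label{thm:loader}
Satisfiability is undecidable in finitary PCF.
\end{thm}

Loader proves that one cannot decide whether a finite system of equations
$X\,\vec N^i=b^i$, with closed arguments and boolean right-hand sides, has a
closed solution $X$. Such a system has a solution iff the term that takes $X$
and tests the equations in turn is satisfiable. The undecidability of
observational equivalence is his corollary. Since satisfiability is recursively
enumerable, its complement is not.

\emph{Canonical terms} $M$, and their \emph{bodies} $B$ of type $o$, are given by:
\[
M::=\lambda u_1\dots u_k.B
\qquad\qquad
B::=\tru\mid\fls\mid\Omega\mid\ite{u\,M_1\cdots M_m}{B}{B}.
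\]
From any term one computes a canonical term with the same denotation: take the
$\eta$-long normal form, replace each $u\,\vec M$ with
$\ite{u\,\vec M}\tru\fls$, and commute the nested conditionals. We only translate
canonical terms.

\section{Surface normal nets}\label{sec:snf}

\subsection{Roots and answers}

Let $S$ be a surface normal net. A \emph{call} of $S$ is an action $\der us$ with
$u$ free in $S$. The \emph{roots} of $S$ are its conclusion and the trees of its
calls. Any other surface tree has a \emph{successor}: its parent if it has one,
and otherwise the link $\wn u$ such that it is the tree of an action on $u$.
A tree is a premise of its successor, so a cycle of successors would be a cycle
in a switching graph. Hence each surface tree \emph{descends} to a unique root.
Variables and boxes are not the successor of any tree.

\begin{lem}\label{lem:answer}
Let $S$ be surface normal, with an experiment whose conclusion has label
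$\theta_b$. Then each tree that descends to the conclusion has label $\one$ or
$\one\otimes\one$. If moreover $S$ has no call, then $S=T_b$.
\end{lem}
\begin{proof}
The subtrees of the conclusion have such labels, so none is a $\wn$-link, and no
other tree descends to the conclusion. If there is no call, these are all the
surface trees. None of them is a variable, as its dual would have a dual label.
\end{proof}

\begin{cor}\label{cor:adequacy}
Let $P$ be a closed net. Then $P\Downarrow b$ iff $\theta_b\in\sem P$.
All the points of a uniform set have the same head.
\end{cor}
\begin{proof}
The first claim follows from Lemmas~\ref{lem:inv} and~\ref{lem:answer}.
For the second one, it is enough to consider $\sem S$ with $S$ closed and surface
normal. If the conclusion of $S$ were a variable, it would be the only surface
tree, which is impossible. So the conclusion determines the head of its label.
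\end{proof}

In particular, $P$ is solvable iff $\alpha\in\sem P$ and $\alpha^\bot\in\sem R$
for some point $\alpha$ and some closed net $R$.

\begin{lem}\label{lem:generic}
If $P$ is unsolvable and $C[P]\Downarrow b$, then $C[Q]\Downarrow b$ for every
closed net $Q$. Hence $\simeq$ is a consistent and sensible theory.
\end{lem}
\begin{proof}
The context $C$ reduces to a surface normal net $S$, which has an experiment $e$
with conclusion $\theta_b$, valid for $u\mapsto\sem P$. Suppose that
$S=(\cA,\der us;t)$. Then $R=(\cA,\cut t{\theta_b^\bot};s)\{P/u\}$ is a closed
net, with $e(s)\in\sem R$ and $e(s)^\bot\in\sem P$, so $P$ is solvable.
Hence $S$ has no call, $S=T_b$, and $\theta_b\in\sem{C[Q]}$.
That $\simeq$ is a consistent theory follows from Lemma~\ref{lem:inv} and
Corollary~\ref{cor:adequacy}.
\end{proof}

\subsection{Ready calls}

Assume that each free name of the surface normal net $S$ is given an arity.
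A call on a name $u$ of arity $k$ is \emph{ready} if it has the form
$\der u{[Q_1,\dots,Q_k;r]}$, and the free names of the $Q_j$ are all free in $S$.

The copies of the boxes of a ready call do not contribute to the label of any
$\wn$-link of $S$. We will use this in the following form:
\begin{itemize}
\item[$(*)$] a labelling of $r$ and of the rest of $S$, which satisfies the
conditions of an experiment valid for $\rho$, extends to such an experiment of
$S$ iff the dual of the label of $r$ belongs to
$\rho(u)\cdot\sem{Q_1}\rho\cdots\sem{Q_k}\rho$.
\end{itemize}

\begin{lem}\label{lem:ready}
Let $S$ be surface normal, and assume that, for each free name $u$, the set
$\rho(u)$ has the arity of $u$. If $\theta_b\in\sem S\rho$, then either $S=T_b$
or $S$ has a ready call.
\end{lem}
\begin{proof}
Fix a valid experiment with conclusion $\theta_b$. By Lemma~\ref{lem:answer}, we
may assume that $S$ has a call. We suppose that no call is ready, and we
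construct a switching cycle.

Consider a call $\der u{s_0}$ of arity $k$. The label of $s_0$ has the form
$\oc\nu_1\otimes(\cdots\otimes(\oc\nu_k\otimes\gamma))$. So, as long as $j<k$ and
$s_j$ is not a variable, we can write $s_j=q_{j+1}\otimes s_{j+1}$, where
$q_{j+1}$ is a variable or a box. The trees $q_j$, and the trees $s_j$ with
$j<k$, that are obtained in this way form the \emph{frame} of the call.
If $s_k$ is obtained, it is the \emph{continuation} of the call.
The labels of the frame have head $\otimes$ or $\oc$. A tree that descends to
$s_0$ either is in the frame or descends through the continuation.

As the call is not ready, its frame contains a tree $p$ which is either a
variable, or a box with a free name that is bound at the surface of $S$.
Let $p'$ be the dual variable in the first case, and the $\wn$-link binding that
name in the second case. The label of $p'$ has head $\parr$ or $\wn$.
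Hence $p'$ is in no frame and, by Lemma~\ref{lem:answer}, it does not descend to
the conclusion. It thus descends through the continuation of some call, which we
declare to be the \emph{next} one.

There is a cycle of pairwise distinct calls, indexed by $\mathbb Z/m\mathbb Z$
with $m\ge1$, in which call $i+1$ is next to call $i$. Write $p_i,p'_i$ for the
trees chosen for call $i$. Each of these calls has a continuation, so its trees
$s_j$ with $j<k$ are tensors, and $p_i$ is one of its trees $q_j$.
Let $\xi_i$ be the path that descends from $p'_i$ through the continuation of
call $i+1$, down to the parent of $p_{i+1}$, and then goes up to $p_{i+1}$.
The paths $\xi_i$ are simple, and they are pairwise disjoint since their
vertices descend to distinct roots. Together with the edges from $p_i$ to $p'_i$,
they form a cycle. On this cycle, each $\parr$-tree and each $\wn$-link is
entered by one premise and left towards its successor. So the cycle lies in a
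switching graph, which is a contradiction.
\end{proof}

\subsection{Booleans}

Let $\pi_\tru=\lambda v.\lambda v'.v$ and $\pi_\fls=\lambda v.\lambda v'.v'$.
We set $\Pi_b=\sem{\pi_b}$ and $\Pi_\Omega=\emptyset$, so that
\[
\Pi_\tru=\{\wn[\alpha^\bot]\parr(\wn[\,]\parr\alpha)\mid\alpha\in D\},\qquad
\Pi_\fls=\{\wn[\,]\parr(\wn[\alpha^\bot]\parr\alpha)\mid\alpha\in D\}.
\]
We write $D_h$ for the set of points with head $h$.

\begin{lem}\label{lem:param}
Let $Z$ be exact. Assume that $Z\cdot D_h\cdot D_h$ meets $D_h$, for two distinct
heads $h$. Then the points of arity $2$ in $Z$ are exactly those of $\Pi_b$, for
some $b$.
\end{lem}
\begin{proof}
Write $Z=\sem P$. We have $\wn\mu\parr(\wn\mu'\parr\alpha)\in Z$ iff the net
$P\,v\,v'$ has a result $(\Delta,\alpha)$ with $\Delta(v)=\mu$ and
$\Delta(v')=\mu'$. By Lemma~\ref{lem:inv}, some surface normal net $S$ has the
same results as $P\,v\,v'$.

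For each of the two heads $h$, the net $S$ has an experiment in which the
conclusion has head $h$, and the trees of the calls have the dual head.
A tree that is not a variable has the same head in all experiments.
So all the roots of $S$ are variables, and $S$ has no other surface tree.
Two calls cannot carry dual variables, because their labels have the same head.
Hence $S$ is $(\der vx;\bar x)$ or $(\der{v'}x;\bar x)$.
\end{proof}

We say a uniform set $Z$ \emph{passes} if
$\theta_c\in Z\cdot\{\theta_c\}\cdot\{\theta_c\}$ for both booleans $c$.
By Lemma~\ref{lem:param}, applied to an exact set containing $Z$, the points of
arity $2$ in $Z$ then lie in one and the same $\Pi_b$. We set $\val(Z)=b$ in
this case, and $\val(Z)=\Omega$ if $Z$ does not pass.

\begin{lem}\label{lem:val}
Let $Z$ be uniform.
\begin{enumerate}
\item The map $\val$ is monotone, and $\val(\Pi_d)=d$ for all $d\in E_o$.
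\item If $\val(Z)=b$, then $Z\cdot A_\tru\cdot A_\fls\subseteq A_b$ for all sets
$A_\tru,A_\fls$, with equality if $Z$ is exact.
\item $\val(Z)=b$ iff $Z$ passes and
$\theta_b\in Z\cdot\{\theta_\tru\}\cdot\{\theta_\fls\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Items (1) and (2) follow from the definition and Lemma~\ref{lem:param}.
If $\val(Z)=b$, the point of $Z$ that witnesses
$\theta_b\in Z\cdot\{\theta_b\}\cdot\{\theta_b\}$ is in $\Pi_b$, so it also
witnesses $\theta_b\in Z\cdot\{\theta_\tru\}\cdot\{\theta_\fls\}$.
The converse in (3) follows from (2).
\end{proof}

\section{From PCF terms to nets}\label{sec:compile}

We reserve a name $z$, which occurs in no term. It only serves to express
$\Omega$ without cuts. We define a cut-free net $\tr M$ for each canonical term
$M$, by setting:
\[
\tr{\lambda\vec u.B}=\lambda\vec u.\tr B,\qquad
\tr b=\pi_b,\qquad
\tr\Omega=(\der z{\theta_\tru^\bot},\der z{\theta_\fls^\bot};\one),
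\]
and by translating $\ite{u\,\vec M}{B_\tru}{B_\fls}$ as
\[
\Big(\ \der u{[\tr{\vec M},T_\tru,T_\tru;\theta_\tru^\bot]},\
\der u{[\tr{\vec M},T_\fls,T_\fls;\theta_\fls^\bot]},\
\der u{[\tr{\vec M},\tr{B_\tru},\tr{B_\fls};x]}\ ;\ \bar x\ \Big).
\]
The surface of this last net is a forest without $\wn$-links, so it is acyclic.
For a closed term $M$, we define the closed nets
\[
M^\bullet=\lambda z.\tr M\qquad\text{and}\qquad M^\circ=\tr M\{T_\tru/z\}.
\]
The net $M^\bullet$ is cut-free, and it is our translation of $M$.

We now relate sets of points with elements of $E_\sigma$. We need \emph{strong}
relations for translated terms, which return genuine booleans whatever they are
given, and \emph{weak} ones for arbitrary nets, which are only seen through
$\val$. Each comes as an upper and a lower bound.

\begin{defi}
Let $\sigma=\sigma_1\to\dots\to\sigma_k\to o$ and $f\in E_\sigma$.
By induction on $\sigma$:
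\begin{itemize}
\item $X\trianglelefteq f$ if $X$ is uniform, has arity $k$, and
$X\cdot\vec Y\subseteq\Pi_{f(\vec g)}$ whenever $Y_j\preceq g_j$ for all $j$;
\item $X\preceq f$ if $X$ is uniform, and $\val(X\cdot\vec Y)\le f(\vec g)$
whenever $Y_j\trianglelefteq g_j$ for all $j$;
\item $X\trianglerighteq f$ if $X$ is exact, and
$X\cdot\vec Y\supseteq\Pi_{f(\vec g)}$ whenever $Y_j\succeq g_j$ for all $j$;
\item $X\succeq f$ if $X$ is exact, and $\val(X\cdot\vec Y)\ge f(\vec g)$
whenever $Y_j\trianglerighteq g_j$ for all $j$.
\end{itemize}
\end{defi}

It matters that the upper bounds apply to all uniform sets. We will apply them
to the finite set of points of a box that are used in a given experiment.

\begin{lem}\label{lem:strongweak}
$X\trianglelefteq f$ implies $X\preceq f$, and $X\trianglerighteq f$ implies
$X\succeq f$.
\end{lem}
\begin{proof}
By induction on the type. If $X\trianglelefteq f$ and
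$Y_j\trianglelefteq g_j$, then $Y_j\preceq g_j$, hence
$X\cdot\vec Y\subseteq\Pi_{f(\vec g)}$, and we conclude by
Lemma~\ref{lem:val}(1). The other case is symmetric.
\end{proof}

\begin{lem}\label{lem:compile}
Let $M$ be a canonical term.
\begin{enumerate}
\item If $\rho(z)$ is uniform and $\rho(u)\preceq\eta(u)$ for each free variable
$u$ of $M$, then $\sem{\tr M}\rho\trianglelefteq\sem M\eta$.
\item If $\rho(z)$ is exact and $\rho(u)\succeq\eta(u)$ for each free variable
$u$ of $M$, then $\sem{\tr M}\rho\trianglerighteq\sem M\eta$.
\end{enumerate}
\end{lem}
\begin{proof}
We prove (1) by induction on $M$, bodies being the case of type $o$.
The set $\sem{\tr M}\rho$ is uniform. If $M=\lambda\vec u.B$, this set has the
required arity, and
$\sem{\tr M}\rho\cdot\vec Y=\sem{\tr B}\rho[\vec u\mapsto\vec Y]$, so the claim
follows from the one for $B$. The case of a boolean is trivial.
We have $\sem{\tr\Omega}\rho=\emptyset$ because, by
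Corollary~\ref{cor:adequacy}, $\rho(z)$ does not contain both $\theta_\tru$ and
$\theta_\fls$.

Let $B=\ite{u\,M_1\cdots M_m}{B_\tru}{B_\fls}$, and set
\[
Z=\rho(u)\cdot\sem{\tr{M_1}}\rho\cdots\sem{\tr{M_m}}\rho,\qquad
A_b=\sem{\tr{B_b}}\rho,\qquad
d=\sem{u\,\vec M}\eta .
\]
By $(*)$, the set $\sem{\tr B}\rho$ is $Z\cdot A_\tru\cdot A_\fls$ if $Z$ passes,
and is empty otherwise. By induction,
$\sem{\tr{M_i}}\rho\trianglelefteq\sem{M_i}\eta$, hence $\val(Z)\le d$.
So, if $Z$ passes, $\val(Z)=d$ is a boolean, and Lemma~\ref{lem:val}(2) gives
$\sem{\tr B}\rho\subseteq A_d\subseteq\Pi_{\sem{B_d}\eta}=\Pi_{\sem B\eta}$.

The proof of (2) is the same, all sets being exact. For the conditional, there
is nothing to prove if $d=\Omega$. Otherwise $\val(Z)=d$, and
$\sem{\tr B}\rho=A_d\supseteq\Pi_{\sem B\eta}$.
\end{proof}

For a closed term $M:\sigma$, let $M^+:o\to\sigma$ be the constant function with
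value $M$.

\begin{cor}\label{cor:compile}
For closed $M$, we have
$\sem{M^\bullet}\trianglelefteq\sem{M^+}$ and
$\sem{M^\bullet}\trianglerighteq\sem{M^+}$.
If moreover the $N_j$ are closed and $M\,N_1\cdots N_k$ has type $o$, then
\[
\sem{M^\bullet}\cdot\{\theta_\tru\}\cdot\sem{N_1^\circ}\cdots\sem{N_k^\circ}
=\sem{M^\circ}\cdot\sem{N_1^\circ}\cdots\sem{N_k^\circ}
=\Pi_{\sem{M\vec N}}.
\]
The same equality holds if any exact set is used for $z$ instead of
$\{\theta_\tru\}$.
\end{cor}
\begin{proof}
We have $\sem{M^\bullet}\cdot Y=\sem{\tr M}[z\mapsto Y]$. Apply
Lemmas~\ref{lem:compile} and~\ref{lem:strongweak}.
\end{proof}

\section{From nets to PCF terms}\label{sec:decompile}

Let $\Gamma$ be a finite set of names, each with a PCF type, and hence an arity.
Let $E_\Gamma$ be the product of the corresponding posets. With every net $C$
whose free names are in $\Gamma$, we associate a definable map
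$\rd C:E_\Gamma\to E_o$. The net $C$ itself is not assumed to be typed in any
way.

\subsection{The decision tree of a net}

For each $\Gamma$ and $C$, we choose a surface normal net $S$ obtained from $C$
by surface steps, if there is one. We then choose a ready call of $S$, if there
is one. If this call is $\der u{[Q_1,\dots,Q_k;r]}$, we write $S_c$ for the net
obtained by removing it and cutting $r$ against $\pi_c$. It is indeed a net: we
have deleted some vertices, and attached a disjoint net by a single edge.

For a type $\tau=\tau_1\to\dots\to\tau_m\to o$, we take fresh names $v_i:\tau_i$
and set
\[
C^{b,c}=C\,v_1\cdots v_m\,T_b\,T_c .
\]
We define $\rd C_n:E_\Gamma\to E_o$ and $\rd C^\tau_n:E_\Gamma\to E_\tau$ by
induction on $n$, for all $\Gamma$ and $C$ at once. The second map reproduces the
three tests of Lemma~\ref{lem:val}(3). Writing
$\eta'=\eta[\vec v\mapsto\vec g]$, we set:
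\[
\rd C^\tau_n(\eta)(\vec g)=
\begin{cases}
\rd{C^{\tru,\fls}}_n(\eta')&\text{if $\rd{C^{c,c}}_n(\eta')=c$ for both booleans $c$,}\\
\Omega&\text{otherwise.}
\end{cases}
\]
We set $\rd C_0(\eta)=\Omega$, and we define $\rd C_{n+1}(\eta)$ by cases:
\begin{itemize}
\item if $S=T_b$, it is $b$;
\item if the ready call $\der u{[Q_1,\dots,Q_k;r]}$ has been chosen, with
$u:\sigma_1\to\dots\to\sigma_k\to o$, it is
\[
\ite{\eta(u)\big(\rd{Q_1}^{\sigma_1}_n(\eta),\dots,\rd{Q_k}^{\sigma_k}_n(\eta)\big)}
{\rd{S_\tru}_n(\eta)}{\rd{S_\fls}_n(\eta)};
\]
\item otherwise, it is $\Omega$.
\end{itemize}

By induction on $n$, all these maps are definable and increase with $n$.
Since the posets are finite, each sequence is eventually constant. Its limit,
written $\rd C$ or $\rd C^\tau$, is therefore definable. The limits satisfy the
above equations without the indices, since each equation involves finitely many
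sequences. We make no claim that $\rd C$ is computable from $C$, and we need
none.

\subsection{The net converges if its tree does}

\begin{lem}\label{lem:lower}
Assume $\rho(u)\trianglerighteq\eta(u)$ for all $u\in\Gamma$.
If $\rd C(\eta)=b$ then $\theta_b\in\sem C\rho$.
\end{lem}
\begin{proof}
We prove the statement for $\rd C_n$, by induction on $n$, for all $\Gamma$,
$C$, $\rho$ and $\eta$. The case $n=0$ is void. Assume the statement for $n$.

We first observe that $\sem Q\rho\succeq\rd Q^\tau_n(\eta)$, for all $Q$ and
$\tau$. Indeed, $\sem Q\rho$ is exact. Suppose that $X_i\trianglerighteq g_i$ for
all $i$, and that $\rd Q^\tau_n(\eta)(\vec g)=c$. Apply the induction hypothesis
to $Q^{\tru,\tru}$, $Q^{\fls,\fls}$ and $Q^{\tru,\fls}$, in the environment
$\rho[\vec v\mapsto\vec X]$. It shows that $Z=\sem Q\rho\cdot\vec X$ passes, and
that $\theta_c\in Z\cdot\{\theta_\tru\}\cdot\{\theta_\fls\}$. So $\val(Z)=c$.

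Now assume $\rd C_{n+1}(\eta)=b$. By Lemma~\ref{lem:inv}, $\sem C\rho=\sem S\rho$,
which settles the case $S=T_b$. Otherwise a ready call
$\der u{[Q_1,\dots,Q_k;r]}$ has been chosen, the condition in the definition
evaluates to a boolean $c$, and $\rd{S_c}_n(\eta)=b$. By our observation, and
since $\rho(u)\trianglerighteq\eta(u)$, we have
\[
\Pi_c\subseteq\rho(u)\cdot\sem{Q_1}\rho\cdots\sem{Q_k}\rho .
\]
By induction, $S_c$ has a valid experiment with conclusion $\theta_b$. In this
experiment, the dual of the label of $r$ is in $\Pi_c$. By $(*)$, we obtain
$\theta_b\in\sem S\rho$.
\end{proof}

\subsection{The tree converges if the net does}

The \emph{weight} of a result $(\Delta,\alpha)$ is the sum of the sizes of the
elements of all the multisets $\Delta(u)$, counted with multiplicities.

\begin{lem}\label{lem:upper}
Assume $\rho(u)\trianglelefteq\eta(u)$ for all $u\in\Gamma$.
If $\theta_b\in\sem C\rho$ then $\rd C(\eta)=b$.
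\end{lem}
\begin{proof}
We reason by induction on the weight of a valid result $(\Delta,\theta_b)$ of
$C$, for all $\Gamma$, $C$, $\rho$ and $\eta$. By Lemma~\ref{lem:inv}, the net $S$
exists and has an experiment $e$ with that result. If $S=T_b$, we are done.
Otherwise, by Lemma~\ref{lem:ready}, a ready call $\der u{[Q_1,\dots,Q_k;r]}$ has
been chosen, with $u:\sigma_1\to\dots\to\sigma_k\to o$. Write
\[
\ell=\oc\nu_1\otimes(\cdots\otimes(\oc\nu_k\otimes\gamma))
\]
for the label of its tree. Let $Y_j$ be the set of elements of $\nu_j$, and let
$f_j=\rd{Q_j}^{\sigma_j}(\eta)$.

We claim that $Y_j\preceq f_j$. As the call is ready, each $\alpha\in Y_j$ comes
from a result $(\Delta_\alpha,\alpha)$ of $Q_j$, such that $\Delta$ contains
$\Delta_\alpha$ together with one more occurrence of $\ell$ at $u$.
In particular $Y_j\subseteq\sem{Q_j}\rho$, so $Y_j$ is uniform.
Let $m$ be the arity of $\sigma_j$. Suppose that $X_i\trianglelefteq g_i$ for
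$1\le i\le m$, and that $\val(Y_j\cdot\vec X)=c$ is a boolean. We must show that
$f_j(\vec g)=c$. By Lemma~\ref{lem:val}(3), we have
$\theta_{b_3}\in Y_j\cdot\vec X\cdot\{\theta_{b_1}\}\cdot\{\theta_{b_2}\}$ for each
triple
\[
(b_1,b_2,b_3)\in\{(\tru,\tru,\tru),\ (\fls,\fls,\fls),\ (\tru,\fls,c)\}.
\]
Fix such a triple, and a witness
\[
\alpha=\wn\mu_1\parr\big(\cdots\parr\big(\wn\mu_m\parr(\wn\kappa_1\parr(\wn\kappa_2\parr\theta_{b_3}))\big)\big)\in Y_j .
\]
Then $Q_j^{b_1,b_2}$ has the result $(\Delta',\theta_{b_3})$, where $\Delta'$
extends $\Delta_\alpha$ by $v_i\mapsto\mu_i$. This result is valid for
$\rho[\vec v\mapsto\vec X]$. The total size of the elements of the $\mu_i$ is less
than the size of $\alpha$, hence less than that of $\ell$. So the weight has
decreased, and the induction hypothesis gives
$\rd{Q_j^{b_1,b_2}}(\eta[\vec v\mapsto\vec g])=b_3$.
The three equations so obtained say that $f_j(\vec g)=c$, which proves the claim.

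Let $d=\eta(u)(f_1,\dots,f_k)$. By validity, $\ell^\bot\in\rho(u)$. Using the
claim and $\rho(u)\trianglelefteq\eta(u)$, we obtain
\[
\gamma^\bot\in\rho(u)\cdot Y_1\cdots Y_k\subseteq\Pi_d .
\]
Hence $d$ is a boolean, and $\pi_d$ has an experiment with conclusion
$\gamma^\bot$. Combined with the labels that $e$ gives to $r$ and to the rest of
$S$, it forms a valid experiment of $S_d$ with conclusion $\theta_b$. Its weight
is smaller, because $\ell$ has been removed and $\pi_d$ is closed.
By induction, $\rd C(\eta)=\rd{S_d}(\eta)=b$.
\end{proof}

\section{Full abstraction and undecidability}\label{sec:main}

We can now show that, on translated terms, the observations made by nets are
exactly those made by PCF terms.

\begin{thm}\label{thm:contexts}
Fix a type $\sigma$. For each context $C$ there is a closed term $G:\sigma\to o$,
and for each such term $G$ there is a context $C$, such that
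\[
C[M^\bullet]\Downarrow b\iff\sem{G\,M}=b
\]
for all closed $M:\sigma$ and all booleans $b$.
In particular, $M\lesssim N$ iff $M^\bullet\lesssim N^\bullet$.
\end{thm}
\begin{proof}
Given $C$, give its free name $u$ the type $o\to\sigma$.
By Corollary~\ref{cor:adequacy} and Lemma~\ref{lem:inv}(1),
$C[M^\bullet]\Downarrow b$ iff $\theta_b\in\sem C[u\mapsto\sem{M^\bullet}]$.
By Corollary~\ref{cor:compile} and Lemmas~\ref{lem:lower} and~\ref{lem:upper},
this holds iff $\rd C(\sem{M^+})=b$. Since $\rd C$ is definable, and so is the map
$\sem M\mapsto\sem{M^+}$, we obtain $G$.

Given $G$, which we may assume canonical, take
$C=G^\circ\,(u\,T_\tru)\,T_\tru\,T_\fls$. By Corollary~\ref{cor:compile},
$\sem{C[M^\bullet]}=\Pi_{\sem{G\,M}}\cdot\{\theta_\tru\}\cdot\{\theta_\fls\}$.
This set contains $\theta_b$ iff $\sem{G\,M}=b$.
\end{proof}

\begin{lem}\label{lem:solvable}
A closed term $M$ is satisfiable iff the net $M^\bullet$ is solvable.
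\end{lem}
\begin{proof}
If $\sem{M\,\vec N}\ne\Omega$, then by Corollary~\ref{cor:compile} the closed net
\[
(\,;[T_\tru,N_1^\circ,\dots,N_k^\circ,T_\tru,T_\tru;\bot])
\]
has a point whose dual is in $\sem{M^\bullet}$.

Conversely, suppose that the closed net $(\cB;s)$ witnesses the solvability of
$M^\bullet$, and let $C=(\cB,\der us;\one)$. As in the previous proof,
$\rd C(\sem{M^+})=\tru$. The net $S$ chosen for $C$ is not $T_\tru$, because
$\sem C[u\mapsto\emptyset]$ is empty. So a ready call has been chosen in $S$, and
the condition in the equation for $\rd C$ is not $\Omega$. This condition is the
value of $\sem{M^+}$ on arguments of the form $\rd Q^\tau(\sem{M^+})$, which are
denotations of closed terms. Hence $M$ is satisfiable.
\end{proof}

For a closed term $M$ and a boolean $b$, let $M_b$ be the canonical form of
$\lambda\vec u.\,\ite{M\,\vec u}bb$.

\begin{thm}\label{thm:main}
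If $M$ is satisfiable, then the cut-free nets $M_\tru^\bullet$ and
$M_\fls^\bullet$ are solvable and separable. Otherwise, both are unsolvable.
Consequently, on closed cut-free nets:
\begin{enumerate}
\item solvability is undecidable;
\item separability is undecidable;
\item no consistent and sensible theory is recursively enumerable;
\item in particular, observational equivalence is not recursively enumerable.
\end{enumerate}
\end{thm}
\begin{proof}
Each $M_b$ is satisfiable iff $M$ is, so Lemma~\ref{lem:solvable} gives the claims
on solvability. If $\sem{M\,\vec N}\ne\Omega$, then $G=\lambda u.u\,\vec N$
satisfies $\sem{G\,M_b}=b$, and Theorem~\ref{thm:contexts} provides a separating
context.

The two nets are computable from $M$, so (1) follows from
Theorem~\ref{thm:loader}. Unsolvable nets are not separable, by
Lemma~\ref{lem:generic}, which gives (2). A consistent theory never relates
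separable nets. So a consistent and sensible theory relates $M_\tru^\bullet$ with
$M_\fls^\bullet$ iff $M$ is not satisfiable, which gives (3).
Item (4) follows from (3) and Lemma~\ref{lem:generic}.
\end{proof}

\section{The bang calculus}\label{sec:bang}

We now show that the phenomenon does not depend on units, on the mix rule or on
classical features. We consider the bang calculus in the form of \cite{GM19},
omitting dereliction, whose role is played by $I=\lambda u.u$. Its terms and its
reduction rule, which applies in any position, are:
\[
H,J::=u\mid\lambda u.H\mid H\,J\mid\oc H
\qquad\qquad
(\lambda u.H)(\oc J)\to H[J/u].
\]
A closed term \emph{converges} if it reduces to some $\oc J$. A closed term $H$ is
\emph{meaningful} if $H\,J_1\cdots J_n$ converges for some closed terms $J_i$.
Two closed terms $H,H'$ are \emph{contextually equivalent} if, for each term $J$
with at most the free name $u$, $J[H/u]$ converges iff $J[H'/u]$ does.

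\subsection{Terms as nets}

We translate each term $H$ into a net $\underline H$. Names and abstractions are
translated as in Section~\ref{sec:def}. We set
$\underline{\oc H}=(\,;\oc\underline H)$ and, if $\underline H=(\cA;t)$ and
$\underline J=(\cB;s)$, we set
$\underline{H\,J}=(\cA,\cB,\cut t{s\otimes x};\bar x)$.
We write $\sem H\rho$ for $\sem{\underline H}\rho$, and $H\cdot J$ for
$H\,(\oc J)$, so that $\sem{H\cdot J}\rho=\sem H\rho\cdot\sem J\rho$.

\begin{lem}\label{lem:bangadequacy}
A closed term $H$ converges iff $\oc[\,]\in\sem H$.
\end{lem}
\begin{proof}
The contraction of a redex is simulated by a multiplicative step, an exponential
step, and axiom steps. So reduction preserves $\sem H$, which gives one
implication. Moreover, the first of these steps is a surface step if the redex is
not under $\oc$.

Conversely, consider an experiment of $\underline H$ with conclusion $\oc[\,]$.
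If $H$ is an application, take an innermost application $H_1\,H_2$ that is under
no $\lambda$ and no $\oc$. Each $H_i$ is closed, hence is an abstraction or a
term $\oc J$. Since the sides of the corresponding cut have dual labels,
$H_1\,H_2$ is a redex. By Lemma~\ref{lem:inv}, contracting it yields a strictly
smaller experiment with the same conclusion. We thus reach a closed term that is
not an application and has the point $\oc[\,]$. It is of the form $\oc J$.
\end{proof}

If $w$ is a weakening, the only label of $\wn w$ is $\wn[\,]$. So convergence is
observed by cutting against $\wn w$, and we obtain two facts. If $H$ is
meaningful, then $\underline H$ is solvable. If $\underline H\simeq\underline{H'}$,
then $H$ and $H'$ are contextually equivalent.

\subsection{A context lemma}

For exact sets $X=\sem P$ and $X'=\sem{P'}$, we write $X\simeq X'$ if
$P\simeq P'$. By Corollary~\ref{cor:adequacy}, this depends on $X$ and $X'$ only.

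\begin{lem}\label{lem:context}
Let $X$ and $X'$ be exact sets of arity $k$. If $X\cdot\vec Y=X'\cdot\vec Y$ for
all exact sets $Y_1,\dots,Y_k$, then $X\simeq X'$.
\end{lem}
\begin{proof}
Let $X=\sem P$. Suppose that a context $C$ has a result $(\Delta,\theta_b)$ that
is valid for $u\mapsto X$. We prove that $\theta_b\in\sem C\rho'$, where
$\rho'(u)=X'$, by induction on the cardinality of $\Delta(u)$. The lemma follows
by symmetry.

We may assume that $C$ is surface normal, and that it is not $T_b$.
By Lemma~\ref{lem:ready}, it has a ready call $\der u{[Q_1,\dots,Q_k;r]}$.
Let $C'$ be obtained by substituting $P$ for $u$ in this single dereliction.
Then $C'$ has a valid result with conclusion $\theta_b$ and one use of $u$ less.
By induction, it has an experiment with conclusion $\theta_b$, valid for $\rho'$.
In this experiment, the dual of the label of $r$ belongs to
\[
X\cdot\sem{Q_1}\rho'\cdots\sem{Q_k}\rho'=X'\cdot\sem{Q_1}\rho'\cdots\sem{Q_k}\rho'.
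\]
We conclude by $(*)$.
\end{proof}

By Lemma~\ref{lem:val}(3), $\val$ is determined by three observations. Hence, for
exact sets, $\val(X_0\cdot X_1\cdots X_n)$ does not change if each $X_i$ is
replaced, in turn, with some $X'_i\simeq X_i$.

\subsection{PCF terms as normal terms}

We write $H;J$ for $(\lambda w.J)\,H$, with $w$ fresh, and let this notation
associate to the right. The set $\sem{H;J}\rho$ is $\sem J\rho$ if
$\oc[\,]\in\sem H\rho$, and is empty otherwise. In place of the two answers, we
use the terms $K=\oc I$ and $K'=\lambda w.\oc I$, whose points have heads $\oc$
and $\parr$ respectively. We set
\[
(\lambda\vec u.B)^\flat=\lambda\vec u.B^\flat,\qquad
\tru^\flat=\lambda v.\lambda v'.v,\qquad
\fls^\flat=\lambda v.\lambda v'.v',\qquad
\Omega^\flat=z;(z\cdot I);I,
\]
and, writing $U=u\cdot M_1^\flat\cdots M_m^\flat$,
\[
(\ite{u\,\vec M}{B_\tru}{B_\fls})^\flat=
(U\cdot K\cdot K);\ (U\cdot K'\cdot K'\cdot I);\ (U\cdot B_\tru^\flat\cdot B_\fls^\flat).
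\]
These terms are normal, as no left operand of a semicolon is of the form $\oc J$.

\begin{lem}\label{lem:flat}
If $\rho$ has exact values, then $\sem{B^\flat}\rho=\sem{\tr B}\rho$ for each
body $B$, and $\sem{M^\flat}\rho\simeq\sem{\tr M}\rho$ for each canonical term
$M$. For closed $M$, we have $\sem{\lambda z.M^\flat}\simeq\sem{M^\bullet}$.
\end{lem}
\begin{proof}
The claims on a term follow from the claim on its body, by
Lemma~\ref{lem:context}. We treat bodies by induction. The case of booleans is
trivial. The set $\sem{\Omega^\flat}\rho$ is empty, because $\rho(z)$ cannot
contain both $\oc[\,]$ and a point with head $\parr$.

For a conditional, let $Z'=\sem U\rho$, and let $Z$ and $A_b$ be as in the proof
of Lemma~\ref{lem:compile}. By induction and the remark after
Lemma~\ref{lem:context}, $\val(Z')=\val(Z)$. The two checks succeed iff $\oc[\,]$
belongs to both $Z'\cdot\sem K\cdot\sem K$ and
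$Z'\cdot\sem{K'}\cdot\sem{K'}\cdot\sem I$. If they do, Lemma~\ref{lem:param}
applies with the heads $\oc$ and $\parr$, so $\val(Z')\ne\Omega$.
Conversely, if $\val(Z')\ne\Omega$, they succeed by Lemma~\ref{lem:val}(2).
So both translations denote $A_c$ if $\val(Z)=c$ is a boolean, and $\emptyset$
otherwise.
\end{proof}

\begin{thm}\label{thm:bang}
Meaningfulness and contextual equivalence are undecidable on the closed normal
terms of the bang calculus.
\end{thm}
\begin{proof}
Given a closed PCF term $M$, let $H_b=\lambda z.(M_b)^\flat$.
By Lemma~\ref{lem:flat}, $\underline{H_b}\simeq M_b^\bullet$.

If $M$ is not satisfiable, the nets $M_b^\bullet$ are unsolvable by
Theorem~\ref{thm:main}. So are the nets $\underline{H_b}$, since solvability is
witnessed by a context. Hence $H_\tru$ is not meaningful and, by
Lemma~\ref{lem:generic}, $H_\tru$ and $H_\fls$ are contextually equivalent.

If $\sem{M\,\vec N}\ne\Omega$, let
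$J_b=H_b\cdot I\cdot N_1^\flat[I/z]\cdots N_k^\flat[I/z]$.
By Lemma~\ref{lem:flat} and Corollary~\ref{cor:compile}, $\val(\sem{J_b})=b$.
So $\sem{J_b\cdot K\cdot K'}$ is $\sem K$ if $b=\tru$, and is $\sem{K'}$
otherwise. By Lemma~\ref{lem:bangadequacy}, $J_b\cdot K\cdot K'$ converges iff
$b=\tru$. Hence $H_\tru$ is meaningful, and it is not equivalent to $H_\fls$.
We conclude by Theorem~\ref{thm:loader}.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Taylor expansion determines a net, but the part of it that other nets can observe
is not computable, even when the net is cut-free. By Theorem~\ref{thm:contexts},
the full abstraction problem for untyped linear logic contains that of finitary
PCF. By Theorem~\ref{thm:main}, equality of cut-free nets is not semi-decidable
in any fully abstract model, nor in any consistent model that identifies the
unsolvable nets.

Two features of our setting are essential to the proof. First, our nets are
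untyped, and the translation uses the same box at several shapes. We do not know
whether observational equivalence is decidable for nets and contexts typed in
propositional MELL. Second, we observe closed answers, as in Böhm's theorem.
If one observes instead the surface normalization of nets with arbitrary
conclusions, a context can pass a free name where a boolean is expected. Such a
name defeats our checks, and our argument says nothing about the resulting
equivalence.

Finally, the call-by-name and call-by-value $\lambda$-calculi embed in the bang
calculus, but their own contexts never produce a clash. Our results thus leave
open the characterization of contextual equivalence in call-by-value. They do
show that it cannot be obtained by specializing an effective characterization for
the bang calculus or for proof nets, since there is none.

\begin{thebibliography}{dCPT11}

\bibitem[Acc23]{Acc23}
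B.~Accattoli. Exponentials as substitutions and the cost of cut elimination in
linear logic. \emph{Logical Methods in Computer Science}, 19(4), 2023.

\bibitem[BKR21]{BKR21}
A.~Bucciarelli, D.~Kesner and S.~Ronchi Della Rocca. Solvability = typability +
inhabitation. \emph{Logical Methods in Computer Science}, 17(1), 2021.

\bibitem[Böh68]{Boh68}
C.~Böhm. Alcune proprietà delle forme $\beta$-$\eta$-normali nel
$\lambda$-$K$-calcolo. \emph{Pubblicazioni dell'Istituto per le Applicazioni del
Calcolo}, 696, 1968.

\bibitem[CCK26]{CCK26}
K.~Chardonnet, J.~Chouquet and A.~Kerinec. Approximation theory for distant Bang
calculus. arXiv:2601.05199, 2026.

\bibitem[CV21]{CV21}
J.~Chouquet and L.~Vaux Auclair. An application of parallel cut elimination in
multiplicative linear logic to the Taylor expansion of proof nets. \emph{Logical
Methods in Computer Science}, 17(4:22), 2021.

\bibitem[dC18]{dC18}
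D.~de Carvalho. Taylor expansion in linear logic is invertible. \emph{Logical
Methods in Computer Science}, 14(4:21), 2018.

\bibitem[dCPT11]{dCPT11}
D.~de Carvalho, M.~Pagani and L.~Tortora de Falco. A semantic measure of the
execution time in linear logic. \emph{Theoretical Computer Science}, 412, 2011.

\bibitem[DM24]{DM24}
A.~Dufour and D.~Mazza. Böhm and Taylor for all! In \emph{FSCD}, 2024.

\bibitem[EG16]{EG16}
T.~Ehrhard and G.~Guerrieri. The bang calculus: an untyped lambda-calculus
generalizing call-by-name and call-by-value. In \emph{PPDP}, 2016.

\bibitem[Ehr16]{Ehr16}
T.~Ehrhard. An introduction to differential linear logic: proof-nets, models and
antiderivatives. arXiv:1606.01642, 2016.

\bibitem[ER06]{ER06}
T.~Ehrhard and L.~Regnier. Böhm trees, Krivine's machine and the Taylor expansion
of lambda-terms. In \emph{CiE}, 2006.

\bibitem[ER08]{ER08}
T.~Ehrhard and L.~Regnier. Uniformity and the Taylor expansion of ordinary
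lambda-terms. \emph{Theoretical Computer Science}, 403, 2008.

\bibitem[Gir87]{Gir87}
J.-Y.~Girard. Linear logic. \emph{Theoretical Computer Science}, 50, 1987.

\bibitem[Gir88]{Gir88}
J.-Y.~Girard. Normal functors, power series and $\lambda$-calculus. \emph{Annals
of Pure and Applied Logic}, 37, 1988.

\bibitem[GM19]{GM19}
G.~Guerrieri and G.~Manzonetto. The bang calculus and the two Girard's
translations. In \emph{Linearity-TLLA 2018}, EPTCS 292, 2019.

\bibitem[HO00]{HO00}
J.~M.~E.~Hyland and C.-H.~L.~Ong. On full abstraction for PCF: I, II, and III.
\emph{Information and Computation}, 163, 2000.

\bibitem[Hyl76]{Hyl76}
J.~M.~E.~Hyland. A syntactic characterization of the equality in some models for
the lambda calculus. \emph{Journal of the London Mathematical Society}, 12, 1976.

\bibitem[KAG24]{KAG24}
D.~Kesner, V.~Arrial and G.~Guerrieri. Meaningfulness and genericity in a
subsuming framework. In \emph{FSCD}, 2024.

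\bibitem[Loa01]{Loa01}
R.~Loader. Finitary PCF is not decidable. \emph{Theoretical Computer Science},
266, 2001.

\bibitem[Lon95]{Lon95}
J.~Longley. \emph{Realizability toposes and language semantics}. PhD thesis,
University of Edinburgh, 1995.

\bibitem[Mat07]{Mat07}
S.~Matsuoka. Weak typed Böhm theorem on IMLL. \emph{Annals of Pure and Applied
Logic}, 145, 2007.

\bibitem[Mil77]{Mil77}
R.~Milner. Fully abstract models of typed $\lambda$-calculi. \emph{Theoretical
Computer Science}, 4, 1977.

\bibitem[MP94]{MP94}
G.~Mascari and M.~Pedicini. Head linear reduction and pure proof net extraction.
\emph{Theoretical Computer Science}, 135, 1994.

\bibitem[MP07]{MP07}
D.~Mazza and M.~Pagani. The separation theorem for differential interaction nets.
In \emph{LPAR}, 2007.

\bibitem[MRS99]{MRS99}
M.~Marz, A.~Rohr and T.~Streicher. Full abstraction and universality via
realisability. In \emph{LICS}, 1999.

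\bibitem[Pag07]{Pag07}
M.~Pagani. Proofs, denotational semantics and observational equivalences in
multiplicative linear logic. \emph{Mathematical Structures in Computer Science},
17, 2007.

\bibitem[Reg92]{Reg92}
L.~Regnier. \emph{Lambda-calcul et réseaux}. PhD thesis, Université Paris 7, 1992.

\bibitem[TdF03]{TdF03}
L.~Tortora de Falco. Obsessional experiments for linear logic proof-nets.
\emph{Mathematical Structures in Computer Science}, 13, 2003.

\bibitem[Wad76]{Wad76}
C.~P.~Wadsworth. The relation between computational and denotational properties
for Scott's $D_\infty$-models of the lambda-calculus. \emph{SIAM Journal on
Computing}, 5, 1976.

\bibitem[XS26]{XS26}
M.~Xiao and Y.~Sun. Tree equivalence of higher-order recursion schemes is
undecidable. arXiv:2610.39678, 2026.

\end{thebibliography}
\end{document}
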